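# Multiplicative functions with algebraic or D-finite generating series: a proof by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bézivin and Bell–Bruin–Coons proved that a multiplicative function with algebraic or D-finite generating series is either eventually zero or of the form $n^k\chi(n)$ with $\chi$ periodic. We give a short, self-contained proof over any field of characteristic zero. A dimension count shows that the minimal recurrence of the function can be rescaled to every step size in an arithmetic progression. Taking finite differences of the rescaled recurrences then determines the function.

## 1. Introduction

Throughout, $K$ is a field of characteristic $0$ and $\mathbb N=\{1,2,\dots\}$. A function $f:\mathbb N\to K$ is *multiplicative* if $f(mn)=f(m)f(n)$ whenever $\gcd(m,n)=1$. A series $F\in K[[z]]$ is *D-finite* if $F,F',F'',\dots$ are linearly dependent over $K(z)$.

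**Theorem.** *Let $f:\mathbb N\to K$ be multiplicative and not eventually zero, and let $F(z)=\sum_{n\ge1}f(n)z^n$.*

**(a)** *If $F$ is D-finite, then there are $k\in\mathbb Z$ and a periodic multiplicative function $\chi:\mathbb N\to K$ such that $f(n)=n^k\chi(n)$ for all $n\ge 1$.*

**(b)** *If $F$ is algebraic over $K(z)$, then the same conclusion holds with $k\ge0$. In particular, $F$ is rational.*

### Previous results

Sárközy [4] proved the theorem for rational $F$ over $\mathbb C$. Bézivin [3] proved (b) for $K=\mathbb C$, and (a) for complex functions that are real-valued or nowhere zero. His approach uses complex analysis, and shows along the way that the singularities of $F$ are roots of unity. (Our account of [3] and [4] follows [1].)

Bell, Bruin and Coons proved (b) for every $K$ and (a) for $K=\mathbb C$ [1, Theorems 1.5 and 1.6], by two separate arguments.

- Their proof of (b) uses a generalized Eisenstein theorem, archimedean and $p$-adic growth estimates, the prime number theorem, Fatou's theorem, Galois theory, Noether normalization and Sárközy's theorem.
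- Their proof of (a) uses Bézivin's real-valued theorem, his lemma on singularities, Agmon's theorem on series with reciprocal coefficients, and a theorem of Indlekofer and Kátai on differences of multiplicative functions.

Bell and Smertnig [2] recently classified Mahler series with multiplicative coefficients. They use the earlier classification as an input and do not reprove it.

### What is new

The contribution is the proof. Part (a) for general $K$ can also be deduced from the known complex case, by embedding a finitely generated field in $\mathbb C$.

Our proof of (a) uses only linear algebra, the Chinese remainder theorem and finite differences, and (b) follows from it in a few lines. It needs no analysis, no facts about the distribution of primes, and none of the results listed above. In particular, it reproves Sárközy's theorem.

The key observation is that a recurrence of minimal order,

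$$\sum_i P_i(n)f(n+i)=0,$$

forces

$$\sum_i P_i(n/h)f(n+ih)=0$$

for every $h$ in an arithmetic progression. This is a functional equation in two variables, and it can be solved by differencing.

Some of the ingredients are old. Step 1 is Bézivin's argument [3, Lemma 3.3], and the use of blocks of integers coprime to $h$ in Step 2 is adapted from [3, Lemma 3.2]. Both lemmas are reproduced in the appendix of [1]. Eliminating the terms of a functional equation by differences, as in Step 3, is a classical device; see Wilson [6]. Section 3 adapts the classical proof that the logarithm is not algebraic. Everything we use from these sources is proved below.

## 2. Proof of (a)

### Setup

Let $\mathcal S$ be the set of $K$-valued sequences defined for all large $n$, where two sequences are identified if they agree for all large $n$. A nonzero polynomial vanishes at only finitely many integers. Hence $\mathcal S$ is a vector space over $K(x)$, with $R(x)$ acting as multiplication by $R(n)$. By hypothesis, $f\neq0$ in $\mathcal S$.

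Since $F$ is D-finite, it satisfies a nontrivial equation $\sum c_{a,b}z^aF^{(b)}=0$ with $c_{a,b}\in K$. For large $n$, the coefficient of $z^n$ in $z^aF^{(b)}$ is $f(n+b-a)$ times a polynomial in $n$ of degree $b$. Terms with the same shift $b-a$ have different degrees, so they cannot cancel. Thus the shifts of $f$ are linearly dependent over $K(x)$, as is well known [5, Proposition 6.4.3].

Choose a relation in $\mathcal S$,

$$\sum_{i=0}^d P_i(n)f(n+i)=0,\qquad P_i\in K[x]\text{ not all zero},\tag{1}$$

with $d$ minimal. Then $d\ge1$, because $f\ne0$. Minimality gives $P_d\neq0$, and also $P_0\ne0$, since otherwise we could replace $n$ by $n-1$. It has two further consequences.

- The relation (1) among $f(n),\dots,f(n+d)$ is unique up to a factor in $K(x)$.
- The $K(x)$-span $V$ of $f(n),\dots,f(n+d-1)$ has dimension $d$. By (1), it is stable under the shift $u(n)\mapsto u(n+1)$.

**Zero test.** *If $u\in V$ and $u(n+1)=\dots=u(n+d)=0$ for infinitely many $n$, then $u=0$ in $\mathcal S$.*

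*Proof.* The $d+1$ sequences $u(n),\dots,u(n+d)$ lie in $V$, so $u$ satisfies a nontrivial recurrence of order at most $d$ with polynomial coefficients. Its leading coefficient is nonzero for all large $n$. A sufficiently late block of $d$ zeros therefore forces all later terms to vanish. ∎

### Step 1. A progression on which $f$ does not vanish

*There is a positive multiple $N$ of $(2d)!$ such that $f(h)\ne0$ for every $h$ in*

$$H=\{1,\ 1+N,\ 1+2N,\ \dots\}.$$

*Proof.* Suppose not. Then we can successively choose $h_1,\dots,h_d\in\mathbb N$ with

$$f(h_j)=0,\qquad h_j\equiv1 \pmod{(2d)!\,h_1\cdots h_{j-1}}.$$

These integers are pairwise coprime. By the Chinese remainder theorem, infinitely many $n\in\mathbb N$ satisfy $n+j\equiv h_j\pmod{h_j^2}$ for all $1\le j\le d$. For such $n$, the integer $n+j$ is $h_j$ times an integer coprime to $h_j$, so $f(n+j)=0$. The zero test gives $f=0$ in $\mathcal S$, a contradiction. ∎

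### Step 2. Rescaling the recurrence

*For each $h\in H$, the following holds in $\mathcal S$:*

$$\sum_{i=0}^d P_i(n/h)\,f(n+ih)=0.\tag{2}$$

*Proof.* Fix $h\in H$. The $d+1$ sequences $f(n+ih)$, for $0\le i\le d$, lie in $V$. So there are $B_0,\dots,B_d\in K[x]$, not all zero, such that

$$\sum_{i=0}^d B_i(n)f(n+ih)=0\quad\text{for all large }n.\tag{3}$$

Define $u\in V$ by

$$u(n)=\sum_{i=0}^d B_i(hn)f(n+i).$$

Suppose that $n$ is large and congruent modulo $h$ to one of $1,\dots,d$. Since $h$ is coprime to $(2d)!$, each of $n,\dots,n+d$ is coprime to $h$. Multiplicativity and (3), evaluated at $hn$, give

$$f(h)\,u(n)=\sum_{i=0}^d B_i(hn)f(hn+ih)=0.$$

Since $f(h)\ne0$, the zero test shows that $u=0$ in $\mathcal S$.

By the uniqueness of (1), there is a nonzero $\rho\in K(x)$ with $B_i(hx)=\rho(x)P_i(x)$ for all $i$. Substituting $B_i(n)=\rho(n/h)P_i(n/h)$ in (3) and dividing by $\rho(n/h)$ gives (2). ∎

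### Step 3. Differencing

Let $cx^e$ be the nonzero term of lowest degree in $P_0$, and put

$$g(n)=n^ef(n),\qquad M=d!\,N.$$

*On each residue class modulo $M$, the function $g$ eventually agrees with a polynomial.*

*Proof.* Let $D=\max_i\deg P_i$. Then $A_i(x,y)=y^DP_i(x/y)$ is a polynomial of total degree at most $D$, and (2) becomes

$$\sum_{i=0}^d A_i(n,h)\,f(n+ih)=0\qquad(h\in H).\tag{4}$$

We read (4) as an identity between functions from $H$ to $\mathcal S$. Thus the meaning of "large $n$" is allowed to depend on $h$. On such functions, define commuting $K$-linear operators

$$(\Delta_j\Phi)(n,h)=\Phi(n-jN,\ h+N)-\Phi(n,h)\qquad(1\le j\le d).$$

The substitution $(n,h)\mapsto(n-jN,h+N)$ fixes $n+jh$. Hence, for every polynomial $A$,

$$\Delta_j\bigl(A(n,h)f(n+jh)\bigr)=(\Delta_jA)(n,h)\,f(n+jh).$$

Since $\Delta_j$ lowers the total degree of $A$, the operator $\Delta_j^{D+1}$ kills the term $i=j$ of (4). Applying all these operators to (4) leaves only the term $i=0$:

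$$\Delta_1^{D+1}\cdots\Delta_d^{D+1}\bigl(A_0(n,h)f(n)\bigr)=0.\tag{5}$$

Now $A_0(n,h)f(n)$ is a polynomial in $h$ with coefficients in $\mathcal S$, namely

$$A_0(n,h)f(n)=c\,g(n)\,h^{D-e}+(\text{lower powers of }h).$$

Let $T$ be the backward shift on $\mathcal S$, so that $(Tu)(n)=u(n-1)$. For $u\in\mathcal S$ and $s\ge0$,

$$\Delta_j(u\,h^s)=(T^{jN}u)(h+N)^s-u\,h^s=\bigl((T^{jN}-1)u\bigr)h^s+(\text{lower powers of }h).$$

So the left side of (5) is also a polynomial in $h$ with coefficients in the $K$-vector space $\mathcal S$. It vanishes on the infinite set $H$, so all its coefficients vanish (by Vandermonde). The coefficient of $h^{D-e}$ gives

$$\prod_{j=1}^d\,(T^{jN}-1)^{D+1}\,g=0.$$

Each $T^{jN}-1$ divides $T^M-1$, and therefore $(T^M-1)^{d(D+1)}g=0$. In other words, along each residue class modulo $M$, the differences of $g$ of order $d(D+1)$ are eventually zero. In characteristic $0$, this means that $g$ is eventually polynomial on each class. ∎

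### Step 4. The polynomials are monomials

For $r\in\mathbb Z/M\mathbb Z$, let $R_r\in K[x]$ satisfy $g(n)=R_r(n)$ for all large $n\equiv r\pmod M$. The $R_r$ are not all zero, and $g$ is multiplicative.

Let $q>1$ be any integer with $q\equiv1\pmod M$. Each class $r$ contains infinitely many $n$ coprime to $q$. For these $n$ we have $g(qn)=g(q)g(n)$ and $qn\equiv r\pmod M$. Hence

$$R_r(qx)=g(q)R_r(x).$$

Thus $g(q)=q^\ell$ for every exponent $\ell$ that occurs in any $R_r$. The powers of $q$ are distinct in $K$, so exactly one exponent $\ell$ occurs. It follows that $R_r=c_rx^\ell$ for all $r$, with $c_r\in K$, and that $g(q)=q^\ell$ for all such $q$.

Put $\chi(n)=c_{\,n\bmod M}$. Given any $n\ge1$, choose a large $q\equiv1\pmod{nM}$. Then

$$q^\ell g(n)=g(q)g(n)=g(qn)=\chi(n)(qn)^\ell .$$

So $f(n)=n^k\chi(n)$ for all $n\ge1$, where $k=\ell-e$. The function $\chi$ is periodic by definition, and it is multiplicative because $\chi(n)=n^{-k}f(n)$. This proves (a). ∎

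## 3. Proof of (b)

Suppose that $F$ is algebraic. The field $L=K(z,F)\subseteq K((z))$ is finite-dimensional over $K(z)$. Differentiating the minimal equation of $F$ shows that $F'\in L$, so $L$ is closed under $d/dz$. Hence $F$ is D-finite. By (a), $f(n)=n^k\chi(n)$, where $\chi$ is not identically zero and has some period $M$.

Suppose that $k<0$. Then $L$ contains

$$G=\Bigl(z\frac{d}{dz}\Bigr)^{-k-1}F=\sum_{n\ge1}\frac{\chi(n)}{n}z^n,$$

whose derivative is

$$G'=\frac{\chi(1)+\chi(2)z+\dots+\chi(M)z^{M-1}}{1-z^M}.$$

The numerator is nonzero and has degree less than $M$, while the denominator has $M$ distinct roots in $\overline K$. So the rational function $G'$ has a simple pole in $\overline K$.

Let $G^m+a_1G^{m-1}+\dots+a_m=0$ be the minimal equation of $G$ over $K(z)$. Differentiating it gives

$$(mG'+a_1')\,G^{m-1}+(\text{lower powers of }G)=0,$$

where all coefficients lie in $K(z)$ because $G'$ does. Minimality forces $G'=(-a_1/m)'$. But the derivative of a rational function has no simple pole in $\overline K$. This contradiction shows that $k\ge0$.

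Finally,

$$F=\Bigl(z\frac d{dz}\Bigr)^k\,\frac{\chi(1)z+\dots+\chi(M)z^M}{1-z^M}$$

is rational. This proves (b). ∎
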